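\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nand}{\operatorname{nand}}

\title{The Complexity of Reconstructing a Convex Polygon\\ from Its Two Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two sets $X$ and $Y$ of $n$ numbers, is there a convex $n$-gon whose vertices have $X$ as their $x$-coordinates and $Y$ as their $y$-coordinates? De Carufel et al.\ asked for the complexity of this problem. First, we prove that it is strongly NP-complete. Our reduction turns a 3-CNF formula with $m$ clauses into an instance with $n=O(m^2/\log m)$. Second, we compute a largest convex polygon in $X\times Y$ with no repeated coordinate in $2^{O(\sqrt{n\log n})}$ time, and approximate its size within a factor of $1-\eps$ in $n^{O(1/\eps)}$ time; the previous factor was $1/2$. Finally, we prove without any complexity assumption that the exponent $\sqrt{n\log n}$ is optimal for pure dynamic programming: $(\max,+)$-circuits for the weighted reconstruction problem have worst-case size $2^{\Theta(\sqrt{n\log n})}$.
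\end{abstract}

\section{Introduction}

Suppose that the $x$-coordinates of the vertices of a convex polygon are written on one list, the $y$-coordinates on another, and both lists are sorted. How hard is it to find a convex polygon with these coordinates again? De Carufel, Dumitrescu, Meulemans, Ophelders, Pennarun, T\'oth, and Verdonschot~\cite{DC} introduced this problem, and we use their terms. An \emph{$n\times n$ grid} is a product $X\times Y$ of two $n$-element subsets of $\mathbb{R}$. It \emph{supports} a polygon if the vertices are grid points with distinct $x$-coordinates and distinct $y$-coordinates. The \emph{reconstruction problem} asks whether a given $n\times n$ grid supports a convex $n$-gon. Its optimization version asks for a supported convex polygon with as many vertices as possible.

De Carufel et al.\ gave polynomial-time algorithms for polygons whose vertices form a single monotone chain, and a $\frac12$-approximation in general. They left open whether reconstruction, the problem that motivated their work, is tractable or hard. We answer this question, and determine how well the optimization version can be approximated.

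\mypar{Our results.}
We first show that reconstruction is NP-complete, even for integer coordinates of polynomial magnitude, and that counting the solutions is \#P-complete (Section~\ref{sec:hard}). The reduction is smaller by a logarithmic factor than the usual quadratic layout of a formula in the plane: $m$ clauses need only $n=O(m^2/\log m)$ coordinates.

Next, we find a largest supported convex polygon in $2^{O(\sqrt{n\log n})}$ time, and we give a polynomial-time approximation scheme (Section~\ref{sec:alg}). A fully polynomial scheme would solve reconstruction exactly, so none exists unless $\mathrm{P}=\mathrm{NP}$.

The exact algorithm and the reduction match: a running time of $2^{o(\sqrt{n\log n})}$ would decide 3-SAT in $2^{o(m)}$ time. The Exponential Time Hypothesis excludes this~\cite{IPZ}, but that hypothesis has recently been reported to be false (see~\cite{SH}), and we do not assume it. Instead, we derive from the reduction an unconditional lower bound of $2^{\Omega(\sqrt{n\log n})}$ for pure dynamic programming, a model that contains our algorithm (Section~\ref{sec:circuits}). Open problems are in Section~\ref{sec:con}.

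\mypar{Related work.}
If coordinates may repeat, a largest subset in convex position among $N$ points in the plane can be found in polynomial time~\cite{CK,EG}. De Carufel et al.~\cite{DC} obtain their $\frac12$-approximation by thinning such a subset. They also show that an $n\times n$ grid supports at most $4^nn^{O(1)}$ convex $n$-gons and at most $9^nn^{O(1)}$ convex polygons in total, and that both bounds are tight up to polynomial factors. Enumerating their encodings solves the two problems within these time bounds. We know of no faster earlier algorithm.

Baumann et al.~\cite{Bau} study the reconstruction of convex polygons from other data, such as edge lengths, normals, and triangle areas. In discrete tomography, one is given the number of points of a lattice set on each horizontal and vertical line. Polynomial-time algorithms are known for polyominoes with contiguous rows and columns~\cite{CD} and for fat convex lattice sets~\cite{Ger}. There the data count all lattice points of the set, whereas ours record only the vertices.

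We borrow several techniques. The exact algorithm uses planar separators~\cite{LT,DDSV}, and the approximation scheme uses Baker's shifting idea~\cite{Baker}. We apply shifting to the map that moves a point of a convex curve first vertically and then horizontally, which was studied by John~\cite{John}; the same moves define the switching components of discrete tomography~\cite{Ger}. Section~\ref{sec:circuits} combines our reduction with the decomposition method for monotone circuits~\cite{JS,Juk} and an argument on independent sets from~\cite{Raz,BCMS}.

\mypar{Definitions.}
Convex polygons have at least three vertices and no straight angles. Logarithms are binary. We write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and $\Delta^2f(c)=f(c-1)-2f(c)+f(c+1)$. A function on a finite set of reals is \emph{concave} if the slopes between consecutive points of its graph are nonincreasing, and \emph{strictly concave} if they decrease. Our algorithms access the input only through comparisons and orientation tests.

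\mypar{Initial observations.}
A pairing of $X$ with $Y$ is a certificate, so reconstruction is in NP. We use the following description of convexity throughout.

\begin{observation}\label{obs:chains}
Two $x$-monotone paths with common endpoints, not both single edges, form a convex polygon if and only if the slopes strictly decrease along one path and strictly increase along the other.
\end{observation}

A vertex thus interacts with its neighbors on the polygon, and it competes for coordinates with the vertices that face it vertically and horizontally. These interactions form a planar structure, which suggests the exponent $\sqrt n$. The extra factor $\sqrt{\log n}$ has the following source. An exchange of two coordinates carries one bit across the polygon. An offset between the ranks of the $x$- and $y$-coordinates carries about $\log n$ bits along its boundary.

\section{Hardness of reconstruction}\label{sec:hard}

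In this section we prove the following theorem. Clauses may repeat a literal, and every variable is assumed to occur.

\begin{theorem}\label{thm:red}
Given a 3-CNF formula $\Phi$ with $m\ge4$ clauses, one can compute in polynomial time an integer $\tau$ and an $n\times n$ grid, with $n=O(m^2/\log m)$ and integer coordinates of absolute value $n^{O(1)}$, that have the following properties.
\begin{enumerate}
\item Each variable has its own vertical grid line, with two grid points labeled true and false. Every supported convex $n$-gon has a vertex at one of these two points.
\item The labels of these vertices satisfy $\Phi$, and every satisfying assignment arises from exactly $2^\tau$ supported convex $n$-gons.
\end{enumerate}
\end{theorem}

Since 3-SAT is NP-complete and its counting version is \#P-complete, we obtain:

\begin{corollary}
Reconstruction is strongly NP-complete, and counting its solutions is \#P-complete. An algorithm for reconstruction with nondecreasing running time $t(n)$ decides 3-SAT in time $t(O(m^2/\log m))+m^{O(1)}$.
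\end{corollary}

The proof passes through two intermediate objects. A formula is checked by a short \emph{program}, a program is simulated by a \emph{stack} of tokens, and a stack is realized by a grid. We begin with the geometric step.

\subsection{From stacks to grids}

A \emph{token} has an integer \emph{position} and an integer \emph{value}. A \emph{stack} is a sequence $R_0,\dots,R_h$ of finite sets of tokens, called \emph{rows}, where $h\ge2$ is even. Two distinct tokens of a row may agree in both position and value; we call them \emph{twins}.

A \emph{split} partitions each row into an \emph{in-part} and an \emph{out-part}, where the in-part of $R_0$ and the out-part of $R_h$ are empty. It is \emph{aligned} if for each $r<h$ there is a \emph{shift} $s_r\in\mathbb{Z}$ that translates the multiset of positions in the out-part of $R_r$ onto the multiset of positions in the in-part of $R_{r+1}$. A stack is \emph{regular} if $|R_0|,|R_h|\ge3$, an aligned split exists, and no part of any aligned split has two tokens in the same position.

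Consider an aligned split of a regular stack. We pair the out-token of $R_r$ in position $c$ with the in-token of $R_{r+1}$ in position $c+s_r$. These pairs form \emph{layer} $r$. The \emph{profile} $p_r$ of the layer assigns to $c$ the value of the second token minus the value of the first. A \emph{solution} is an aligned split in which every profile is concave.

\begin{lemma}\label{lem:grid}
From a regular stack with $N$ tokens, one can compute in polynomial time an $n\times n$ grid, $n=N/2+4$, whose supported convex $n$-gons are in bijection with the solutions. Tokens of even rows become $x$-coordinates, tokens of odd rows become $y$-coordinates, and each pair of a solution becomes a vertex. The coordinates are integers, polynomially bounded in $h$ and the largest absolute position or value.
\end{lemma}

\begin{proof}
Append rows $R_{h+1},\dots,R_{6h+2}$. Rows $3h$, $3h+1$, $6h+1$, and $6h+2$ each get one \emph{sentinel} token with position and value $0$, and the other new rows are empty. The sentinels form two pairs in every aligned split, so the solutions are unchanged.

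Let $K$ be an integer that exceeds $6h+2$, all absolute positions and values, and a sufficiently large absolute constant. All constants in $O(\cdot)$ below are absolute. A token of $R_r$ with position $c$ and value $u$ gets the coordinate
\begin{gather*}
z=G_r+N_rc+K^5u-Krc^2+\delta,\\
\text{where}\quad G_r=K^{23}r-K^{16}\sum_{j<r}j^2,\qquad N_r=K^{14}-K^7r(r-1).
\end{gather*}
Here $\delta=1$ for one token of each pair of twins, and $\delta=0$ otherwise. Then
\begin{equation}\label{eq:z}
z=G_r+N_rc+O(K^6)=G_r+O(K^{15})=K^{23}r+O(K^{19}),
\end{equation}
and distinct tokens get distinct coordinates. Let $M=K^{27}$. The set $X$ consists of $\pm M$ and the coordinates of the even rows, and $Y$ consists of $\pm M$ and those of the odd rows. Since an aligned split exists, $|X|=|Y|=n$.

If $\alpha$ is the coordinate of a token $(c,u)$ of $R_r$ and $\beta$ is that of a token $(c+s,u')$ of $R_{r+1}$, then $\eta=\beta-\alpha$ satisfies
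\begin{equation}\label{eq:eta}
\eta=A+Bc+K^5(u'-u)-Kc^2+O(1),
\end{equation}
where $A=K^{23}-K^{16}r^2+N_{r+1}s-K(r+1)s^2$ and $B=-2rK^7-2K(r+1)s$. In particular,
\begin{equation}\label{eq:eta2}
\eta=K^{23}-K^{16}r^2+N_{r+1}s+O(K^9)=K^{23}-K^{16}r^2+O(K^{15}).
\end{equation}

\mypar{Every polygon comes from an aligned split.}
Let $P$ be a supported convex $n$-gon. Call a vertex \emph{central} if neither coordinate is $\pm M$. Central vertices exist, and they are within distance $O(K^{24})$ of the origin. If no vertex is a corner of the square $[-M,M]^2$, then four vertices are near the midpoints of its sides. If exactly one is a corner, then two others are near the midpoints of the two opposite sides. In both cases the central vertices lie in the interior of $P$, which is impossible. Hence two vertices of $P$ are opposite corners of the square, and all others are central.

Suppose that the corners are $\pm(M,M)$. Describe a vertex by $\alpha=\min(x,y)$ and $\eta=|y-x|$. On each side of the diagonal, $\eta$ is a concave function of $\alpha$ that vanishes at $\pm M$ and is $O(K^{24})$. Therefore any two central vertices on the same side satisfy
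\begin{equation}\label{eq:lip}
|\eta-\eta'|=O(K^{-3})\,|\alpha-\alpha'|=O(K^{21}).
\end{equation}
Give a central vertex the \emph{type} $(i,j)$ if its $x$-coordinate comes from row $i$ and its $y$-coordinate from row $j$. By \eqref{eq:z} and \eqref{eq:lip}, $j-i$ is constant on each side. If the corners are $\pm(M,-M)$, the reflected argument shows that $i+j$ is constant on each side.

Only two $y$-coordinates are sentinels, and $|R_0|,|R_h|\ge3$. So there are vertices of types $(0,j)$ and $(h,j')$ with $0<j,j'<h$. As $|j-j'|<h$, they lie on different sides. In the case of $\pm(M,-M)$, all types would now satisfy $i+j\le2h$, although $i=3h$ occurs. Thus the corners are $\pm(M,M)$, and all types satisfy $|j-i|\le h$. This forces the types $(3h,3h+1)$ and $(6h+2,6h+1)$, so the two constants are $1$ and $-1$.

Consequently each central vertex pairs a token of some $R_r$ with a token of $R_{r+1}$. It lies above the diagonal if $r$ is even and below it if $r$ is odd. For two vertices with the same $r$ we have $|\alpha-\alpha'|=O(K^{15})$, and so $|\eta-\eta'|=O(K^{12})$ by \eqref{eq:lip}. By \eqref{eq:eta2}, they have the same $s$. The pairs therefore come from an aligned split, which determines $P$.

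\mypar{An aligned split gives a convex polygon if and only if it is a solution.}
Take the points defined by the pairs of an aligned split, together with $\pm(M,M)$. By Observation~\ref{obs:chains}, they are in convex position if and only if two chains are strictly concave. These chains run from $(-M,0)$ to $(M,0)$ through the points $(\alpha,\eta)$ of the even layers and of the odd layers, respectively.

The first and last edges of each chain have slopes $(1+o(1))K^{-4}$ and $-(1+o(1))K^{-4}$. Any other edge joins points of layers $r\le r'$ and has slope
\[
-K^{-7}\bigl(r+r'+O(1/K)\bigr).
\]
For $r=r'$ this follows from \eqref{eq:eta} and the first equality of \eqref{eq:z}; for $r<r'$ it follows from \eqref{eq:eta2} and the last equality of \eqref{eq:z}. Hence the slopes decrease everywhere, except possibly at three consecutive points of a single layer.

Let these points have positions $c_1<c_2<c_3$ in layer $r$. By \eqref{eq:z} and \eqref{eq:eta}, and since $B=O(K^8)$, the affine change of coordinates $\tilde\alpha=(\alpha-G_r)/N_r$, $\tilde\eta=\eta-A-B\tilde\alpha$ gives
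\[
\tilde\alpha=c+O(K^{-8}),\qquad \tilde\eta=K^5p_r(c)-Kc^2+O(1).
\]
In these coordinates, the second slope minus the first is
\[
K^5d-K(c_3-c_1)+O(1),
\]
where $d$ is the corresponding difference of slopes of $p_r$. If $d\le0$, this is negative. If $d>0$, then $d\ge1/(4K^2)$ by integrality, and it is positive. So the chains are strictly concave exactly when all profiles are concave.
\end{proof}

\subsection{From programs to stacks}

A \emph{program} acts on a line of $W$ registers, each holding one bit. It has a parameter $D$ with $2\le D\le W$, and consists of steps of three kinds.
\begin{itemize}
\item A \emph{local step} divides the registers into groups of at most six consecutive ones, and applies a partial Boolean map to the contents of each group. It fails if some map is undefined on its argument.
\item A \emph{broadcast} specifies disjoint intervals of registers, and copies the leftmost bit of each interval to the whole interval.
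\item A \emph{sliding test} specifies registers $\rho_1,\dots,\rho_k\le W-D+1$, where $k\ge1$, and changes nothing. It fails unless there is a \emph{witness} $t\in\{0,\dots,D-1\}$ such that the registers $\rho_1+t,\dots,\rho_k+t$ all hold~$1$.
\end{itemize}
A \emph{run} consists of initial contents for which no step fails, and a witness for each sliding test. The sliding test is the source of the logarithmic saving. It lets distant registers agree on $\log D$ bits, and it will cost only a constant number of rows.

\begin{lemma}\label{lem:stack}
From a program with $W$ registers and $H\ge1$ steps, one can compute in polynomial time a regular stack with $O(WH)$ tokens, with positions and values polynomially bounded in $WH$, and with the following properties. If $\tau$ is the number of pairs of twins, then the solutions are in $2^\tau$-to-one correspondence with the runs. For each register, a designated token of $R_0$ is paired with one of two designated tokens of $R_1$, according to the initial content of the register.
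\end{lemma}

\begin{proof}
We build the stack row by row, using a number $w=O(W)$ of \emph{columns} that is fixed below.

\mypar{Ordinary rows.}
An ordinary row $R_r$ is given by functions $a_r\colon\{1,\dots,w\}\to\{0,1\}$ and $\varphi_r\colon\{1,\dots,w\}\to\mathbb{Z}$. In position $c$ it has two tokens, with values $\varphi_r(c)$ and $\varphi_r(c)+a_r(c)$. The first and last rows are ordinary with $a_r=0$, but have only one token in each position. We call the cell $(r,c)$ \emph{active} if $a_r(c)=1$.

We maintain the invariant that, in every aligned split, the out-part of each ordinary row other than the last has exactly one token in each position. This holds for $R_0$. If it holds for $R_r$ and $R_{r+1}$ is ordinary, then $s_r=0$ and it holds for $R_{r+1}$.

Write $\varphi_r(c)+F_r(c)$ for the value of the in-token in position $c$, and put $F_0=0$. Then $F_r(c)$ is a bit, which is $0$ in inactive cells, and the out-token has value $\varphi_r(c)+a_r(c)-F_r(c)$. For a layer between ordinary rows we choose integer \emph{thresholds} $\kappa_r(c)$, $1<c<w$. Starting from $\varphi_0=0$, we define $\varphi_{r+1}$ by
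\begin{equation}\label{eq:phi}
\varphi_{r+1}(1)=\varphi_{r+1}(2)=0,\qquad \Delta^2\varphi_{r+1}=\Delta^2\varphi_r+\Delta^2a_r-\kappa_r .
\end{equation}
With $S=F_r+F_{r+1}$, this gives $\Delta^2p_r=\Delta^2S-\kappa_r$. So the profile is concave if and only if
\begin{equation}\label{eq:con}
S(c-1)-2S(c)+S(c+1)\le\kappa_r(c)\qquad\text{for all }1<c<w.
\end{equation}
Since $0\le S\le2$, a threshold of at least $4$ imposes no condition; we call it \emph{void}. Thresholds that we do not specify are $4$.

\mypar{Gates.}
In layer $r$, call the active cells of row $r$ \emph{inputs} and those of row $r+1$ \emph{outputs}. A gate occupies an interval of columns. The columns just left and right of it must have no input or output, so that $S=0$ there. We use four gates.
\begin{itemize}
\item \textsc{Equal} has exactly one input or output in each of its columns, and all its thresholds are $0$. If its bits are all equal, \eqref{eq:con} holds. Otherwise \eqref{eq:con} fails at a $0$ next to a $1$.
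\item \textsc{And} has inputs $p,q$ in columns $c\pm1$, an output $z$ in column $c$, and thresholds $0,1,0$. The conditions $z\le2p$, $p+q-2z\le1$, and $z\le2q$ say that $z=p\wedge q$.
\item \textsc{Not} occupies columns $c$ and $c+1$, with an input $p$ and an output $z$, both in column $c$. Its thresholds are $-2$ and $1$, which say that $p+z\ge1$ and $p+z\le1$.
\item \textsc{True} has a single input and threshold $-2$. It forces the input to be $1$.
\end{itemize}

\mypar{Tracks.}
Call column $4i$ \emph{track} $i$. A \emph{round} consists of four layers, and its first and last rows are active only on tracks. In one round we can perform the following operations on disjoint intervals of tracks. An operation on tracks $i,\dots,i'$ uses only columns $4i,\dots,4i'+1$, so the gates of different operations are properly separated.

To \emph{keep} the bit on track $i$, move it to column $4i+1$ and back, twice, with \textsc{Equal} gates. To \emph{discard} a bit, use no gate. To \emph{assert} and discard it, use \textsc{True}.

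To \emph{spread} a bit, let it be the only input on tracks $i,\dots,i'$, where $i<i'$, and let it lie on track $i$ or $i'$. The outputs of the first layer are all the non-track columns between $4i$ and $4i'$. An \textsc{Equal} gate joins the input to the three nearest of them. The second layer has one \textsc{Equal} gate on $[4i,4i']$, with outputs on all its tracks. The last two layers keep any desired subset of these copies. In particular, we can move or duplicate a bit.

To compute the $\nand$ of the bits on tracks $i\pm1$, with track $i$ empty, use \textsc{Equal} gates to pass to columns $4i\pm2$ and $4i\pm3$ in the first layer, and to columns $4i\pm1$ in the second. The third layer applies \textsc{And} and the fourth applies \textsc{Not}. The result is on track $i$.

In all these operations, the inputs of the round determine every other active cell.

\mypar{Local steps and broadcasts.}
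By moving bits to make room, we can thus manipulate an ordered list of bits: we can duplicate, delete, or assert an entry, and replace two adjacent entries by their $\nand$. These operations can also exchange adjacent entries~\cite{McC}. Indeed, for any available binary operation $*$, we can pass from $(a,b)$ through $(a,e,e,b)$, with $e=a*b$, to $(a*e,\,e*b)$. For $*=\nand$, one more $\nand$ gives $a\oplus b$. For $*=\oplus$, the result is $(b,a)$.

Hence there is an absolute constant $\lambda$ such that every partial map on at most six bits can be evaluated, and its domain asserted, within $\lambda$ tracks and $O(1)$ rounds. Put the registers on every $\lambda$-th track, and let $c(\rho)$ be the column of register $\rho$. A local step or a broadcast then takes $O(1)$ rounds. Let $E=4\lambda(D-1)$, and add empty columns on both sides so that all gates lie in $[E+3,w-E-2]$. This gives $w=O(W)$.

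Layer $0$ has no gates, and its outputs are the initial contents of the registers. This provides the designated tokens. After the last step we discard all bits, and add an empty layer if necessary to make $h$ even.

\mypar{Sliding tests.}
We start with five layers that move every bit one column to the right twice, negate it, and move it back. The first layer has void thresholds in all columns congruent to $2$ or $3$ modulo $4$, and the third has void thresholds in all other columns. Let $R_r$ be the row reached. By \eqref{eq:phi}, raising one of these void thresholds lowers $\Delta^2\varphi_r$ in that column only, and it does not affect \eqref{eq:con}. We lower all values of $\Delta^2\varphi_r$ to their minimum $\gamma$. Then $\varphi_r$ agrees with the polynomial $\varphi(c)=\gamma(c-1)(c-2)/2$.

The row $R_{r+3}$ is ordinary, with $a_{r+3}=a_r$ and $\varphi_{r+3}=\varphi$. The rows $R_{r+1}$ and $R_{r+2}$ are identical to each other and not ordinary. Define the \emph{reduced value} of a token in position $c$ as its value minus $\varphi(c)$. Each of these two rows has
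\begin{itemize}
\item a \emph{single} token of reduced value $0$ in each of the positions
\[
-1,\qquad 1,\dots,E+2,\qquad w-1,\dots,w+E,\qquad w+E+2;
\]
\item two tokens in each position of the \emph{core} $\{E+3,\dots,w-2\}$. Their reduced values are $1$ and $1$ in the \emph{test positions} $c(\rho_j)+E$, and $0$ and $1$ elsewhere.
\end{itemize}

We first determine the aligned splits. The in-part of $R_{r+1}$ occupies $w$ consecutive positions $1+s,\dots,w+s$. So $0\le s\le E$, and these positions include the core. The out-part has one token in each position of the core, $E$ single tokens in $[1,w+E]$, and the two outermost tokens. The outermost tokens force $s_{r+1}=0$. The out-part of $R_{r+2}$ then has one token in each of the positions $1+s,\dots,w+s$, and so $s_{r+2}=-s$. Every $s\in\{0,\dots,E\}$ is possible, no part repeats a position, and the invariant holds for $R_{r+3}$.

Next we consider concavity. Since $\varphi(c+s)-\varphi(c)$ is affine in $c$, we may compute the three profiles with reduced values. Each profile vanishes at both ends and at an interior point. For the first and third layers, this is because the inactive columns $1$, $2$, and $w$ are paired with single tokens. For the middle layer, it is because all single tokens are paired with single tokens. Such a function is concave if and only if it is identically zero. Thus paired tokens must have equal reduced values.

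Let $b(c)=a_r(c)-F_r(c)$ be the reduced value of the out-token of $R_r$. Because of the earlier negation, $b(c(\rho))$ is the content of register $\rho$, and $b=0$ in all other columns. In particular, $b(c)=0$ whenever $c+s$ is outside the core. So the first profile can vanish if and only if
\[
b\bigl(c(\rho_j)+E-s\bigr)=1\qquad\text{for }j=1,\dots,k,
\]
that is, if and only if $E-s=4\lambda t$ for a witness $t$. In this case the remaining choices are unique up to twins. The in-tokens of $R_{r+2}$ have the reduced values of the out-tokens of $R_{r+1}$. Hence the out-token of $R_{r+2}$ in position $c+s$ has reduced value $b(c)$, and $F_{r+3}=b$. The registers are restored, as required.

\mypar{Size and count.}
The stack is regular, and it has $h=O(H)$ and $O(W)$ tokens per row. Apart from the lowering to the minimum, each layer changes $\Delta^2\varphi_r$ by $O(1)$. So $|\Delta^2\varphi_r|=O(h)$, and all values are $O(hw^2)$. Solutions up to the exchange of twins correspond bijectively to runs. Each pair of twins is divided between the two parts of its row, in either of two ways, which gives the factor $2^\tau$.
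\end{proof}

\subsection{From formulas to programs}

\begin{lemma}\label{lem:prog}
From a 3-CNF formula with $m\ge4$ clauses, one can compute in polynomial time a program with $O(m)$ registers and $O(m/\log m)$ steps whose runs are in bijection with the satisfying assignments. The value of each variable is the initial content of a designated register.
\end{lemma}

\begin{proof}
Let $g=\lfloor(\log m)/2\rfloor$ and $D=2^g$. Each occurrence of a variable gets two \emph{data registers}, both meant to hold the value of that variable, and each clause gets six consecutive data registers. For each variable, order its occurrences cyclically, and \emph{link} the second bit of each occurrence to the first bit of the next. The $3m$ links form a perfect matching of the data bits. Divide the clauses into $\lceil m/D\rceil$ \emph{blocks} of at most $D$ clauses, and place a \emph{lane} of $D$ further registers after each block.

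The first step checks that the lanes hold zeros, that the two bits of each occurrence agree, and that every clause is satisfied. It remains to check that linked bits agree.

By odd--even transposition sorting~\cite[Section~5.3.4]{Knuth}, $O(D)$ local steps can apply any prescribed permutations to all blocks in parallel. We first make the two ends of each link within a block adjacent, and check these links in a local step.

The other links form a loopless multigraph on the blocks, of maximum degree at most $6D$. Color its edges greedily with $12D$ colors so that each color class is a matching. Divide each class into \emph{batches} of at most $g$ links, and order the batches arbitrarily. There are at most $3m/g+12D$ of them. Permute each block so that its unchecked bits are needed from right to left.

A batch $e_1,\dots,e_k$ is now checked in three steps. The $2k$ ends of its links lie in different blocks. First, broadcast each of these bits to the right, up to the end of the lane of its block. This overwrites only bits that are no longer needed. Second, suppose that a lane has received a bit $z$ of the link $e_j$. For $0\le t<D$, set register $t$ of this lane to $1$ if $t<2^k$ and the $j$-th binary digit of $t$ (from the right) is $z$, and to $0$ otherwise. Third, perform a sliding test on the first registers of these $2k$ lanes. A witness exists if and only if both bits of every $e_j$ agree, and then it is unique.

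The total number of steps is $O(m/g+D)=O(m/\log m)$.
\end{proof}

Applying Lemmas~\ref{lem:prog}, \ref{lem:stack}, and~\ref{lem:grid} in this order proves Theorem~\ref{thm:red}. The line of a variable is given by the designated token of $R_0$, and its two labeled points by the designated tokens of $R_1$.

\section{Algorithms}\label{sec:alg}

Both algorithms in this section run the same dynamic program, whose cost is governed by a width parameter. We show that every supported convex polygon has width $O(\sqrt{n/\log n})$, and that deleting an $\eps$-fraction of its vertices reduces the width to $O(1/\eps)$. We assume $n\ge3$.

\subsection{Polygons of small width}

Divide $X$ into \emph{slabs} of $\lceil\log n\rceil$ consecutive elements, the last slab possibly shorter, and do the same with $Y$. Let $P$ be a supported convex polygon and $W$ a set of its vertices. An edge of $P$ is \emph{cut} by $W$ if exactly one of its endpoints is in $W$. For a vertex $v$ that is not leftmost, let $v^-$ be the preceding vertex in the order of $x$-coordinates. A slab of $X$ is \emph{cut} by $W$ if it contains $x(v)$ for some $v$ such that exactly one of $v,v^-$ is in $W$. Cut slabs of $Y$ are defined in the same way. We say that $P$ has \emph{width} at most $q$ if its vertices can be ordered so that every prefix cuts at most $q$ edges and slabs in total.

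\begin{lemma}\label{lem:dp}
Suppose that an $n\times n$ grid supports a convex polygon of width at most $q$. Given $q$, one can compute in $n^{O(q)}$ time a supported convex polygon with at least as many vertices as every such polygon.
\end{lemma}

\begin{proof}
We try each grid point $o$ as the leftmost vertex. A \emph{turn} is a triple $(a,v,b)$ of grid points that makes a strict right turn at $v$, where $x(a)\ne x(v)\ne x(b)$, and where $v=o$ if $x(v)<\min(x(a),x(b))$. Its \emph{boundary} is the formal difference $[v,b]-[a,v]$ of two directed segments.

A \emph{state} is a triple $(I,J,\beta)$ with $I\subseteq X$ and $J\subseteq Y$, where $\beta$ is a signed sum of at most $q$ directed segments between grid points. We require that the elements of $X$ whose membership in $I$ differs from that of their predecessor lie in at most $q$ slabs, and likewise for $J$. A slab has at most $2n$ subsets, so there are $n^{O(q)}$ states.

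For each turn $(a,v,b)$, draw an arc from the state $(I,J,\beta)$ to the state $(I',J',\beta')$ if
\[
I\subset I',\quad J\subset J',\quad x(v)\in I'\setminus I,\quad y(v)\in J'\setminus J,\quad \beta'=\beta+[v,b]-[a,v].
\]
This digraph is acyclic. We compute a longest path from $(\emptyset,\emptyset,0)$ to $(X,Y,0)$.

Along any such path, the middle points of the turns have distinct $x$-coordinates and distinct $y$-coordinates. The boundaries cancel, so the turns fit together into closed polygonal curves. Only $o$ can be a local minimum of $x$ on these curves. Hence there is one curve, and it consists of two $x$-monotone paths. All turns are right turns, so by Observation~\ref{obs:chains} the curve is a supported convex polygon, with one vertex for each arc.

Conversely, let $P$ have leftmost vertex $o$, and let $v_1,\dots,v_k$ be an ordering of width at most $q$. Assign each $x\in X$ to the rightmost vertex $v$ with $x(v)\le x$, or to $o$ if there is none. Let $I_t$ consist of the elements assigned to $v_1,\dots,v_t$, and define $J_t$ similarly. Let $\beta_t$ be the sum of the boundaries of the clockwise turns of $P$ at $v_1,\dots,v_t$. Membership in $I_t$ and $J_t$ changes only in cut slabs, and $\beta_t$ is a signed sum of the cut edges. So the triples $(I_t,J_t,\beta_t)$, $0\le t\le k$, are states, and they form a path of length $k$.
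\end{proof}

\subsection{An exact algorithm}

The separator theorem~\cite{LT} states that every planar graph with $\nu$ nodes has $O(\sqrt\nu)$ nodes whose removal leaves two parts, each with at most $2\nu/3$ nodes, with no edge between them. List the separator first, and then the two parts recursively. If the maximum degree is at most $4$, every prefix of this ordering is left by $O(\sqrt\nu)$ edges (see also~\cite{DDSV}). Subdividing an edge preserves this bound, since the new node can be placed just after the earlier endpoint.

\begin{lemma}\label{lem:width}
Every convex polygon supported by an $n\times n$ grid has width $O(\sqrt{n/\log n})$.
\end{lemma}

\begin{proof}
Draw a vertical line between any two consecutive slabs of $X$, and a horizontal line between any two consecutive slabs of $Y$. These lines cut out $O(n/\log n)$ chords of the polygon $P$. Let $\Gamma$ be the multigraph formed by the chords and the boundary of $P$, whose nodes are the vertices of $P$ and the endpoints of the chords. It is planar, since the horizontal chords can be redrawn outside $P$. It has maximum degree at most $4$, and only $O(n/\log n)$ nodes have degree greater than $2$. Hence it has an ordering in which every prefix is left by at most $q=O(\sqrt{n/\log n})$ edges.

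Restrict this ordering to the vertices of $P$. Let $W$ be a prefix, and let $C$ be the set of at most $q$ edges of $\Gamma$ that leave a corresponding prefix of the ordering of $\Gamma$. Each cut edge of $P$ contains an edge of $C$.

The vertical chords divide $P$ into regions, one for each slab whose strip meets $P$, and each region is bounded by a cycle of $\Gamma$. For each cut slab of $X$, choose a pair $v^-,v$ that makes it cut. The cycles of the regions from that of $v^-$ to that of $v$ have a connected union, which therefore contains an edge of $C$. The regions strictly between these two contain no vertex of $P$, so each region is used for at most two slabs. Each edge lies on at most two of the cycles. Thus at most $4q$ slabs of $X$ are cut, and likewise for $Y$. The width is at most $9q$.
\end{proof}

Since $n^{O(\sqrt{n/\log n})}=2^{O(\sqrt{n\log n})}$, Lemmas~\ref{lem:dp} and~\ref{lem:width} give the following.

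\begin{theorem}\label{thm:exact}
A largest convex polygon supported by an $n\times n$ grid can be computed in $2^{O(\sqrt{n\log n})}$ time.
\end{theorem}

\subsection{An approximation scheme}

Deleting a vertex of a polygon makes its two neighbors adjacent, so removing a separator does not by itself split the problem. We choose the deleted vertices with the help of a lemma on circle maps. Arcs may be open, closed, half-open, or single points.

\begin{lemma}\label{lem:circle}
Let $T$ be an orientation-preserving homeomorphism of a circle $C$, let $Z$ be a finite multiset in $C$, and let $Q\ge1$ be an integer. There is a function $f\colon C\to\mathbb{R}$ such that
\begin{enumerate}
\item $f(Tz)=f(z)$ for all but at most $2|Z|/Q$ points $z\in Z$;
\item for every $t$, the set $\{f<t\}$ is a union of $O(Q)$ arcs, and the set $\{f=t\}$ has $O(Q)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
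We first arrange that $T$ has a periodic orbit of length at most $Q$, by a standard closing argument. If there is none, choose $z_0$ so that the distinct points $z_i=T^iz_0$, $0\le i\le Q$, avoid $T(Z)$. One of the $Q+1$ arcs between them, with endpoints $z_i$ and $z_j$, $i<j$, contains at most $|Z|/Q$ points of $T(Z)$. Enlarge it slightly to an open arc that contains no further point of $T(Z)$ and no further $z_l$. Let $\psi$ be a homeomorphism that is the identity outside this arc and sends $z_j$ to $z_i$. Then $z_i,\dots,z_{j-1}$ is a periodic orbit of $\psi\circ T$, and this map differs from $T$ on at most $|Z|/Q$ points of $Z$. It now suffices to treat a map $T$ with a periodic orbit of length $q\le Q$, allowing $|Z|/Q$ exceptions.

The orbit divides $C$ into half-open arcs $C_i=T^iC_0$, $0\le i<q$. Number them so that $C_{q-1}$ contains at most $|Z|/q$ points of $Z$. Identify $C_0$ with $[0,1)$, so that $R=T^q$ is an increasing homeomorphism of $[0,1)$. For $z\in C_i$, put $\pi(z)=T^{-i}z$. Then $\pi(Tz)=\pi(z)$ for $z\notin C_{q-1}$, and $\pi(Tz)=R(\pi(z))$ for $z\in C_{q-1}$.

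Let $b=\lceil Q/q\rceil$. Consider a maximal interval without fixed points of $R$. The orbit of any of its points divides it into half-open intervals $L_j$, $j\in\mathbb{Z}$, with $R(L_j)=L_{j+1}$; call them \emph{levels}. Group the levels into \emph{bands} of $b$ consecutive ones. Among the $b$ ways of doing so, choose one in which the last levels of the bands contain at most a $1/b$ fraction of the points of the multiset $\pi(Z\cap C_{q-1})$ in this interval.

For $u$ in a band, let $f_0(u)$ be the point of the $R$-orbit of $u$ in the first level of that band. For a fixed point $u$, let $f_0(u)=u$. Put $f=f_0\circ\pi$. Then $f(Tz)=f(z)$ unless $z\in C_{q-1}$ and $\pi(z)$ is in a last level. This excludes at most $|Z|/(qb)\le|Z|/Q$ points of $Z$.

The bands and fixed points partition $[0,1)$ into intervals. The function $f_0$ maps each of them into itself, and is strictly increasing on each level. So for $t\in[0,1)$, the set $\{f_0<t\}$ consists of everything to the left of the part containing $t$, and at most $b$ intervals in that part. Also, $f_0$ takes each value at most $b$ times. Passing to $f$ multiplies these numbers by $q$, and $q(b+1)\le3Q$.
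\end{proof}

\begin{lemma}\label{lem:delete}
Let $P$ be a supported convex polygon with $k$ vertices, and let $Q\ge1$ be an integer. Some subset of at least $(1-4/Q)k$ of its vertices spans a polygon of width $O(Q)$.
\end{lemma}

\begin{proof}
Let $C$ be the boundary of $P$; it has no horizontal or vertical edge. Let $\sigma_x$ exchange the two points of $C$ on each vertical line, fixing the leftmost and rightmost vertices. Let $\sigma_y$ do the same for horizontal lines. Both maps are orientation-reversing involutions, so $T=\sigma_y\sigma_x$ preserves orientation.

Apply Lemma~\ref{lem:circle} to $T$ and the multiset $Z$ of the $2k$ points $\sigma_xv$ and $\sigma_x\sigma_yv$, where $v$ ranges over the vertices. Define
\[
g(z)=\max\{f(z),f(\sigma_xz)\}.
\]
Clearly $g(\sigma_xz)=g(z)$ for all $z$. Keep a vertex $v$ if neither $\sigma_xv$ nor $\sigma_x\sigma_yv$ is an exception in the lemma. This deletes at most $4k/Q$ vertices. Since $T\sigma_xv=\sigma_yv$ and $T\sigma_x\sigma_yv=v$, every kept vertex satisfies $g(\sigma_yv)=g(v)$.

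Order the kept vertices by $g$, breaking ties arbitrarily. A prefix consists of the kept vertices in a set
\[
U=\{g<t\}=\{f<t\}\cap\sigma_x\{f<t\},
\]
together with $O(Q)$ vertices at which $g=t$. The set $U$ is a union of $O(Q)$ arcs, so its projections $x(U)$ and $y(U)$ are unions of $O(Q)$ intervals. For a kept vertex $v$, the invariance of $g$ gives
\[
v\in U\iff x(v)\in x(U)\iff y(v)\in y(U).
\]
Hence the prefix is a union of $O(Q)$ intervals in each of the three orders of the kept vertices: around the polygon, by $x$-coordinate, and by $y$-coordinate. It therefore cuts $O(Q)$ edges and slabs. If fewer than three vertices are kept, we take any three vertices of $P$ instead.
\end{proof}

Applying Lemma~\ref{lem:delete} to a largest supported polygon with $Q=\lceil4/\eps\rceil$, and then Lemma~\ref{lem:dp}, we obtain:

\begin{theorem}\label{thm:ptas}
For every $\eps\in(0,1)$ and every $n\times n$ grid, one can compute in $n^{O(1/\eps)}$ time a supported convex polygon with at least $1-\eps$ times the maximum number of vertices.
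\end{theorem}

\section{The size of dynamic programs}\label{sec:circuits}

A \emph{$(\max,+)$-circuit} for a grid has an input $\omega_p$ for each grid point $p$ and may use real constants. Every other gate computes the maximum or the sum of two earlier gates. This is the standard model of pure dynamic programming~\cite{JS,Juk}; the circuit may depend on the grid in any way. We say that it \emph{solves} the grid if, for all real weights $\omega$, it outputs the largest total weight of the vertices of a supported convex $n$-gon.

\begin{theorem}\label{thm:circuits}
Every $n\times n$ grid that supports a convex $n$-gon is solved by a $(\max,+)$-circuit with $2^{O(\sqrt{n\log n})}$ gates. For infinitely many $n$, there is such a grid that requires $2^{\Omega(\sqrt{n\log n})}$ gates.
\end{theorem}

\begin{proof}
For the upper bound, take the digraphs in the proof of Lemma~\ref{lem:dp}, with $q$ from Lemma~\ref{lem:width}. Give the arcs of a turn $(a,v,b)$ the weight $\omega_v$. The usual recurrence for a heaviest path with exactly $n$ arcs is a $(\max,+)$-circuit of the stated size.

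For the lower bound, we use cubic expanders~\cite{Bol}. There are $\theta>0$ and infinitely many $3$-regular graphs in which, with $\nu$ the number of nodes, every set of between $\nu/3$ and $2\nu/3$ nodes is left by at least $\theta\nu$ edges. For such a graph, form the clauses $\neg i\vee\neg j$ for all edges $ij$. The satisfying assignments are the independent sets. Theorem~\ref{thm:red} gives a grid with $n=O(\nu^2/\log\nu)$, so $\nu=\Omega(\sqrt{n\log n})$. Let $\mathcal P$ be the set of indicator vectors of the vertex sets of its supported convex $n$-gons.

Consider a circuit that solves this grid. Associate a set $A_u$ of nonnegative integer vectors with each gate $u$. An input has its unit vector, a constant has the zero vector, a maximum has the union of the sets of its arguments, and a sum has their Minkowski sum. Gate $u$ computes a maximum of affine functions of $\omega$ whose linear parts are the members of $A_u$. Scaling $\omega$ to infinity shows that the set at the output gate has the same convex hull as $\mathcal P$. The integer points of this $0/1$-polytope are its vertices, so the set at the output gate is exactly $\mathcal P$.

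Let $B_u$ be the set of nonnegative integer vectors $b$ with $b+A_u\subseteq\mathcal P$. Suppose that $B_u\ne\emptyset$. Every member of $\mathcal P$ uses each vertical grid line exactly once. So all members of $A_u$ use the same vertical lines, and all members of $B_u$ use the remaining ones. Let $V_u$ be the set of variables whose lines are used by $A_u$. Call $u$ \emph{balanced} if $\nu/3\le|V_u|\le2\nu/3$.

Every $P\in\mathcal P$ lies in $A_u+B_u$ for some balanced gate $u$. To see this, walk down from the output, maintaining a decomposition $P=a+b$ with $a\in A_u$ and $b\in B_u$. At a maximum, go to an argument whose set contains $a$; this does not change $V_u$. At a sum, write $a=a'+a''$, go to the argument whose summand uses at least half of the lines of $V_u$, and add the other summand to $b$. Since $|V_u|$ starts at $\nu$ and ends at most $1$, we meet a balanced gate.

Fix a balanced gate $u$ and an edge $ij$ with $i\in V_u$ and $j\notin V_u$. It is impossible that a member of $A_u$ makes $i$ true and a member of $B_u$ makes $j$ true, since their sum is in $\mathcal P$. So one of $i,j$ is false throughout $A_u+B_u$. It follows that at least $\theta\nu/3$ variables are false throughout $A_u+B_u$. A ball of radius $2$ has at most $10$ nodes, so at least $\theta\nu/30$ of these variables have pairwise disjoint closed neighborhoods.

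Now mark each node independently with probability $1/2$, and take the independent set of marked nodes that have no marked neighbor. Choose a polygon $P\in\mathcal P$ with this assignment. Each variable is true with probability $1/16$, and these events are independent for disjoint closed neighborhoods. Hence $P\in A_u+B_u$ with probability at most $(15/16)^{\theta\nu/30}$. As this event occurs for some balanced $u$, the circuit has at least $(16/15)^{\theta\nu/30}=2^{\Omega(\sqrt{n\log n})}$ gates.
\end{proof}

\section{Conclusions}\label{sec:con}

Reconstructing a convex polygon from the two projections of its vertices is strongly NP-complete, but it can be done in subexponential time, and the largest supported convex polygon can be approximated arbitrarily well in polynomial time. The hard instances consist essentially of two opposite convex chains whose projections overlap. In contrast, two adjacent chains can be handled in polynomial time~\cite{DC}.

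Theorem~\ref{thm:circuits} concerns only $(\max,+)$-circuits. For general algorithms, Theorem~\ref{thm:red} shows that a running time of $2^{O(n^{1/2-\eps})}$ would decide 3-SAT in $2^{O(m^{1-2\eps})}$ time. We do not know whether other methods improve the exponent $\sqrt{n\log n}$ by a slowly growing factor. We also do not know whether Theorem~\ref{thm:ptas} can be strengthened to a running time of the form $f(\eps)\,n^{O(1)}$. Finally, both algorithms use the fact that the boundary of a polygon is a circle, so the corresponding questions for Cartesian products in three or more dimensions will need other methods.

\end{document}
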